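\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hJ}{\hat J}
\newcommand{\cF}{\mathcal F}
\begin{document}

\title{Hall Breakdown and Spectrum-Generating Algebra\\ for Charged Strings in Arbitrary Constant Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the spectrum-generating algebra for an open string whose ends couple to two constant subcritical electromagnetic fields. The fields may be electric or null, and need not be weak or commute with each other. The main step is an explicit nonlinear change of oscillators, which removes the electric or null part of the background from all the Virasoro operators. It gives every physical state together with its norm. In these backgrounds the bosonic string with mass shell $L_0=a$ is ghost-free if and only if $d=26$, $a=1$ or $d\le25$, $a\le1$. The absence of ghosts extends to the critical Neveu--Schwarz string. We also find the Hall conductivity for unequal end fields, and the exact electric field at which the Hall drift breaks down.
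\end{abstract}
\maketitle

\section{Introduction}

A charge moving in a plane, in an electric field $E$ and a perpendicular magnetic field $B$, drifts with velocity $-E/B$ as long as $|E|<|B|$. Kokado, Konisi and Saito \cite{KKS} showed that a charged string ending on a D2-brane has the same Hall response. They also adapted to this system the spectrum-generating algebra (SGA) of the free string \cite{DDF,Brower}, and found it ghost-free for
\begin{align}
 d=26~,\qquad \alpha(0)=1-\omega/2+\omega^2/2~,
 \label{old}
\end{align}
where $\omega$ is the cyclotron frequency. They left open the case of different fields at the two ends.

Their construction and its extensions \cite{KKS2} need a frame in which two light-cone directions are free of the field. No such frame exists for $|E|\ge|B|$. We shall see that, with different fields at the two ends, it can be lost even for $|E|<|B|$. The general no-ghost theorems of Ref.~\cite{AN} then do not apply either, since they need a free time direction.

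Several results are known in this regime. For an electric field, Berkooz and Pioline \cite{BP} quantized the zero modes with a real continuous spectrum and studied the physical states at levels 0 and 1. Hikida, Nayak and Panigrahi \cite{HNP} identified the critical BRST cohomology of the same oscillator algebra with the transverse Fock space. Porrati, Rahman and Sagnotti \cite{PRS} gave a no-ghost theorem for the critical bosonic string in weak fields that can be block-diagonalized. For a null field, which cannot be block-diagonalized, Bachas and Hull \cite{BH} obtained the oscillator algebra and the classical light-cone solution. To our knowledge no SGA has been given for an electric or a null field.

In this paper we treat all these backgrounds together. We show that the electric or null part of the background can be absorbed exactly into a redefinition of the oscillators, which preserves the Virasoro operators and the inner product. This yields the full SGA, a basis of physical states, and a necessary and sufficient condition on the dimension and the intercept for the absence of ghosts. The critical bosonic string in an electric field, which is the case considered in Refs.~\cite{HNP,PRS}, follows as a corollary with no weak-field assumption.

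In Sec.~\ref{sec:quant} we set up the quantization and define the inner product. Section~\ref{sec:hall} treats the Hall effect. The free oscillators are constructed in Sec.~\ref{sec:free}, and the SGA and the no-ghost theorem are derived in Sec.~\ref{sec:sga}. Section~\ref{sec:ns} deals with the Neveu--Schwarz string, and we end with some remarks.

\section{Quantization with two independent end fields}\label{sec:quant}

We put $\alpha'=1/2$ and $v\cdot w=-v^+w^--v^-w^++v^iw^i$. For $b=0,\pi$, let the matrix $F_b$ be $2\pi\alpha' q_b$ times the field strength felt by the charge $q_b$ at $\sigma=b$. The boundary conditions are
\begin{align}
 (X'+F_0\dot X)\big|_{\sigma=0}=0~,\qquad (X'-F_\pi\dot X)\big|_{\sigma=\pi}=0~.
\end{align}
We assume that the fields are subcritical, $\det(1-F_b)>0$. Then $R_b=(1+F_b)(1-F_b)^{-1}$ is a Lorentz transformation, connected to the identity by scaling $F_b$ to zero. The wave equation is solved by
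\begin{align}
 \dot X+X'=P(\tau+\sigma)~,\qquad \dot X-X'=R_0P(\tau-\sigma)~,\qquad
 P(\tau+2\pi)=MP(\tau)~,
 \label{sol}
\end{align}
with $M=R_\pi R_0$. Such products are familiar from oblique magnetic fluxes \cite{BT}.

By the normal form of Lorentz transformations, $M=e^{2\pi\Omega}$ with $\Omega=\Omega_\parallel\oplus\Omega_\perp$. Here $\Omega_\perp$ generates a spatial rotation, with nonzero eigenvalues $\pm i\omega_j$, $0<\omega_j\le\half$. The block $\Omega_\parallel$ is of one of three types:
\begin{align}
 \text{magnetic:}&\quad (\Omega v)^\pm=0~,\nonumber\\
 \text{electric:}&\quad (\Omega v)^\pm=\pm\epsilon v^\pm~,\qquad\epsilon>0~,\label{types}\\
 \text{null:}&\quad (\Omega v)^+=0~,\quad(\Omega v)^1=\kappa v^+~,\quad(\Omega v)^-=\kappa v^1~,\qquad\kappa\ne0~.\nonumber
\end{align}
The only other possibility is a rotation which fixes no spatial direction. It requires odd $d$, and we return to it at the end of Sec.~\ref{sec:sga}.

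We write $\oint=(2\pi)^{-1}\int_0^{2\pi}d\tau$, and $O[f]=\oint fO$, $O_n=O[e^{in\tau}]$ for a periodic field $O$. From now on a prime means $\partial_\tau$. The mode expansion is
\begin{align}
 P(\tau)=e^{\Omega\tau}J(\tau)~,\qquad J(\tau)=\sum_n\alpha_ne^{-in\tau}~,\qquad\alpha_n^\dagger=\alpha_{-n}~.
\end{align}
The canonical commutator is $[P^\mu(\tau_1),P^\nu(\tau_2)]=2\pi i\eta^{\mu\nu}\delta'(\tau_1-\tau_2)$ for $|\tau_1-\tau_2|<2\pi$, which gives
\begin{align}
 [\alpha_m^\mu,\alpha_n^\nu]=(m\eta^{\mu\nu}+i\Omega^{\mu\nu})\,\delta_{m+n,0}~.
 \label{ccr}
\end{align}
As is known \cite{ACNY,PRS}, it follows from Eq.~(\ref{ccr}) that
\begin{align}
 L_n=\half\sum_l:\alpha_{n-l}\cdot\alpha_l:+\frac14\,{\rm tr}\,\Omega^2\,\delta_{n,0}=L_n^\parallel+L_n^\perp
 \label{vir}
\end{align}
obey the standard Virasoro algebra with central charge $d$, and that
\begin{align}
 [L_m,\alpha_n]=-(n+i\Omega)\alpha_{m+n}~,\qquad [L_m,P]=-i(e^{im\tau}P)'~.
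 \label{LP}
\end{align}
Thus $P$ has conformal weight one. Zero modes are always ordered symmetrically. Physical states are defined by
\begin{align}
 L_n\Psi=0\quad(n>0)~,\qquad L_0\Psi=a\Psi~,
 \label{phys}
\end{align}
with $a$ real.

We must specify the space on which these equations are solved. Let $\cF_\perp$ be the Fock space of the $\perp$ oscillators and Landau modes, at fixed momenta in the field-free directions. It is positive definite, and $L_0^\perp$ is diagonal on it. The guiding centers commute with all $\alpha_n$ and only label a degeneracy, so we omit them.

For the magnetic and null types, $p^+=\alpha_0^+$ is central. As usual we take $p^+\neq0$, and rescale $\alpha_n^\pm$ to make $p^+=1$, which only changes $\kappa$. The $\parallel$ zero modes then act on functions of one variable:
\begin{align}
 \text{magnetic:}&\quad \alpha_0^-=i\partial_T~,\nonumber\\
 \text{null:}&\quad \alpha_0^-=i\partial_T~,\qquad\alpha_0^1=\kappa T~,\\
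 \text{electric:}&\quad \alpha_0^-=i\epsilon\partial_y~,\qquad\alpha_0^+=y~,\qquad T:=\epsilon^{-1}\log|y|~.\nonumber
\end{align}
The last line is the quantization of Ref.~\cite{BP}. A state is a tempered distribution in $T$ (in $y$ for the electric type) with finitely many Fock components. The indefinite Hermitian form on the Fock space of the nonzero $\parallel$ modes is denoted by $\langle~,~\rangle$.

Let $N$ be the level of the $\parallel$ oscillators. The operator $H=L_0^\parallel-N$ commutes with every $L_n$. It is given by
\begin{align}
 H&=-i\partial_T+\half\kappa^2T^2+\Sigma &&\text{(null)}~,\\
 H&=-i\epsilon\Big(y\partial_y+\half-S\Big)+\half\epsilon^2 &&\text{(electric)}~.
\end{align}
Here $\Sigma$ is the Hermitian bilinear with $[\Sigma,\alpha_n]=-i\Omega_\parallel\alpha_n$ for $n\ne0$, which is nilpotent at each level. The magnetic type has $H=-i\partial_T$. The integer $S$ is the number of $\alpha^-_{-n}$ excitations minus the number of $\alpha^+_{-n}$ excitations.

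For real $h$, the solutions of $H\Psi=h\Psi$ are $\Psi_{h,v}=e^{ihT}Uv$, where $v$ is a Fock vector and
\begin{align}
 U=e^{-i\kappa^2T^3/6-i\Sigma T}\quad\text{(null)}~,\qquad
 U=\epsilon^{-1/2}\,\theta(\pm y)\,|y|^{S-1/2-i\epsilon/2}\quad\text{(electric)}~,
\end{align}
with $U=1$ for the magnetic type.

The point $y=0$ needs care, because we shall divide by $y$. If $\lambda$ is not a negative integer, the distributions obeying $y\partial_yf=\lambda f$ are exactly the combinations of $y_+^\lambda$ and $y_-^\lambda$. They are tempered, and are determined by their restriction to $y\ne0$ \cite{GS}. In our case ${\rm Re}\,\lambda=S-\half$ is never an integer. Hence nothing is lost by working on the two half-lines. The $L_n$ do not mix them, and everything below applies to each separately.

Let $\cF_h$ be the space of the $\Psi_{h,v}$. The form $\langle~,~\rangle$ pairs $S$ with $-S$, so that both $|y|^S$ and $e^{-i\Sigma T}$ preserve it. Integrating over $T$, or over the half-line with $|dy|=\epsilon|y|dT$, we find
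\begin{align}
 \int\langle\Psi_{h,v},\Psi_{h',v'}\rangle=2\pi\delta(h-h')\,\langle v,v'\rangle~.
\end{align}
As in Ref.~\cite{KKS}, the inner product is defined as the coefficient of the delta function, here $\langle v,v'\rangle$.

This definition respects Hermitian conjugation. Indeed, conjugation by $U$ turns $H$ into $-i\partial_T$ and the measure into $dT$. A differential operator with $[H,O]=tO$, $t$ real, becomes $e^{itT}$ times an operator with constant coefficients. Its formal adjoint is therefore also its adjoint as a map $\cF_h\to\cF_{h+t}$.

Since $L_0=H+N+L_0^\perp$, and the last two terms are diagonal and real, all solutions of Eq.~(\ref{phys}) lie in the orthogonal sum
\begin{align}
 \mathcal H=\bigoplus_{h\in\mathbb R}\cF_h\otimes\cF_\perp~.
\end{align}

\section{The Hall conductivity and its breakdown}\label{sec:hall}

Let the fields lie in the directions $0,1,2$, with
\begin{align}
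 F_b=\begin{pmatrix}0&E_b&0\\E_b&0&B_b\\0&-B_b&0\end{pmatrix}~,\qquad E=E_0+E_\pi~,\qquad B=B_0+B_\pi~,
\end{align}
and let $F_0+F_\pi\ne0$, so that $M\ne1$. The vector $u=(B,0,-E)$ obeys $F_0u=-F_\pi u$. Put
\begin{align}
 k=(1-F_0)u=(B,\;E_\pi B_0-E_0B_\pi,\;-E)~.
\end{align}
Then $R_0k=(1+F_0)u=(1-F_\pi)u$, and so $Mk=(1+F_\pi)u=k$. A nontrivial proper orthochronous Lorentz transformation in three dimensions is a rotation, a null rotation or a boost according as its fixed vector is timelike, null or spacelike. The string is therefore of magnetic, null or electric type according as
\begin{align}
 \Delta=-k\cdot k=B^2-E^2-(E_0B_\pi-E_\pi B_0)^2
 \label{Delta}
\end{align}
is positive, zero or negative.

For $\Delta>0$, every mode of $P$ in these three directions has a real nonzero frequency, except the zero mode along $k$. Since $k+R_0k=2u$, the $\tau$-average of Eq.~(\ref{sol}) is
\begin{align}
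 \overline{\dot X}=-\frac{k\cdot\alpha_0}{\Delta}\,u~.
\end{align}
This is an operator identity. In any state, each point of the string drifts with velocity $(v^1,v^2)=(0,-E/B)$. For $\Delta\le0$ the matrix $e^{\Omega\tau}$ is unbounded and the average does not exist.

In particular, take a common electric field $\mathcal E$, magnetic fields $\mathcal B_0$ and $\mathcal B_\pi$, and strings of total charge $q=q_0+q_\pi$ and number density $\rho$. The current is $q\rho v^2=\sigma_{21}\mathcal E$, and we obtain
\begin{align}
 \sigma_{21}=-\frac{q^2\rho}{q_0\mathcal B_0+q_\pi\mathcal B_\pi}\qquad\text{for}\qquad
 \mathcal E^2<\frac{(q_0\mathcal B_0+q_\pi\mathcal B_\pi)^2}{q^2+(2\pi\alpha'q_0q_\pi)^2(\mathcal B_0-\mathcal B_\pi)^2}~.
 \label{hall}
\end{align}
For equal fields this is the result of Ref.~\cite{KKS}. The conductivity has no $\alpha'$ correction, but the breakdown field does. For example, $B_0=3$, $B_\pi=-1$, $E_0=E_\pi=\half$ gives $\Delta=-1$. This string is of electric type, although the magnetic field dominates at each end and in the sum.

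\section{Free oscillators for the charged string}\label{sec:free}

We shall construct Hermitian periodic fields $\varphi(\tau)$ and $\hJ^\mu(\tau)=\sum_n\ha_n^\mu e^{-in\tau}$, with $\mu$ in the $\parallel$ block, such that
\begin{align}
 &\phi:=\tau+\varphi~,\qquad\hJ^+=\phi'~,\qquad[\varphi_m,\varphi_n]=0~,\qquad[\ha_n^\mu,\varphi(\tau)]=-i\eta^{\mu+}e^{in\tau}~,\label{A}\\
 &[\ha_m^\mu,\ha_n^\nu]=m\,\eta^{\mu\nu}\delta_{m+n,0}~,\label{B}\\
 &[L_m,\phi]=-ie^{im\tau}\phi'~,\qquad[L_m,\ha_n^\mu]=-n\,\ha_{m+n}^\mu~.\label{C}
\end{align}
We shall then show that $\cF_h$ is the Fock space of the $\ha_n$, and that on it
\begin{align}
 L_n^\parallel=\half\sum_l:\ha_{n-l}\cdot\ha_l:~,\qquad\ha_0^+=1~,\qquad\ha_0^-=-h~,
 \label{D}
\end{align}
with $\ha_0^1=0$ for the null type. These are the relations of a free string whose light-cone coordinate is $\phi$.

The idea is to undo the monodromy of $P$ with $e^{-\Omega\phi}$ in place of $e^{-\Omega\tau}$. Both factors give a periodic field, but only the first is conformally covariant.

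For the magnetic and null types we take
\begin{align}
 \varphi=T+i\sum_{n\ne0}\frac1n\,\alpha_n^+e^{-in\tau}~,\qquad\hJ=e^{-\Omega\phi}P=e^{-\Omega\varphi}J~.
\end{align}
The first of Eqs.~(\ref{C}) follows from Eq.~(\ref{LP}) and $[L_m,T]=-i\alpha_m^+$. For the magnetic type $\hJ=J$, and there is nothing more to prove.

For the null type, $\phi$ multiplies only $P^+$ and $P^1$, with which it commutes. There is no ordering problem, so $\hJ$ has weight one and Eq.~(\ref{C}) holds. By Eq.~(\ref{ccr}), the field $Y=J^1-\kappa\varphi$ commutes with $\varphi$ and $J^-$, and
\begin{align}
 Y_0=0~,\qquad\big[Y[f],Y[g]\big]=i\oint fg'~,\qquad\big[J^-[f],\varphi\big]=if~.
\end{align}
In terms of $Y$ we have
\begin{align}
 \hJ^+=1+\varphi'~,\qquad\hJ^1=Y-\frac\kappa2(\varphi^2)'~,\qquad
 \hJ^-=J^--\kappa\varphi Y-\frac{\kappa^2}2\varphi^2+\frac{\kappa^2}6(\varphi^3)'~.
 \label{null}
\end{align}
Equation~(\ref{A}) and $\ha_0^1=0$ are immediate. So are all the commutators (\ref{B}) but two, which are
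\begin{align}
 \big[\hJ^-[f],\hJ^1[g]\big]&=i\kappa\oint fg'\varphi-i\kappa\oint f\varphi g'=0~,\\
 \big[\hJ^-[f],\hJ^-[g]\big]&=-\frac{i\kappa^2}2\oint(fg'-f'g)\varphi^2+i\kappa^2\oint f\varphi\,(g\varphi)'=0~.
\end{align}
In the last line, terms proportional to $fg$ have canceled by antisymmetry.

For the electric type we introduce
\begin{align}
 \gamma(\tau)=\sum_n\frac{i\epsilon}{n+i\epsilon}\,\alpha_n^+e^{-in\tau}~,\qquad\gamma_0=y~,\qquad J^+=\gamma+\gamma'/\epsilon~.
\end{align}
Equations~(\ref{ccr}) and (\ref{LP}) become
\begin{align}
 [\gamma_m,\alpha_n^-]=-i\epsilon\,\delta_{m+n,0}~,\quad
 [L_m,\gamma_n]=-(m+n+i\epsilon)\gamma_{m+n}~,\quad
 [L_m,\alpha_n^-]=-(n-i\epsilon)\alpha_{m+n}^-~.
 \label{bg}
\end{align}
This is a twisted $\beta\gamma$ system. Following the bosonization of such systems and their behavior under changes of coordinate \cite{FMS}, we pass to the logarithm of $\gamma$:
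\begin{align}
 &\varphi=\frac1\epsilon\log|\gamma|=T+\frac1\epsilon\log\Big(1+\frac1y\sum_{n\ne0}\gamma_ne^{-in\tau}\Big)~,\qquad\hJ^+=\phi'=\frac{J^+}\gamma~,\label{clock}\\
 &\hJ^-=W+\frac{\epsilon^2}2\phi'-\epsilon^2-\frac\epsilon2C~,\qquad W=\,:\gamma J^-:~,\qquad C=(\log\phi')'~.\label{elec}
\end{align}
Functions of $\gamma$ are understood as power series in the commuting operators $\gamma_n$, $n\ne0$. There is no question of convergence. On a state of finite level the total level of the annihilators is bounded, and in a given Fourier mode so is that of the creators. Only finitely many terms therefore act. The commutators of $L_m$ and $W_m$ with $\gamma$ are again linear in $\gamma$, so the chain rule applies to these series.

From Eq.~(\ref{bg}) we have $[L_m,\gamma]=-i\epsilon e^{im\tau}J^+$ and $[W_m,\gamma]=i\epsilon e^{im\tau}\gamma$. They give Eq.~(\ref{A}), the first of Eqs.~(\ref{C}), and hence all the required relations involving $\hJ^+$. It remains to show that $\hJ^-$ commutes with itself and has weight one.

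Since $L_m$ and $W_n$ are bilinear, Eq.~(\ref{bg}) gives $[W_m,W_n]=0$ and $[L_m,W_n]=-nW_{m+n}$, up to constants at $m+n=0$. We fix these on a state $|0\rangle$ of level zero, where $W_0=\gamma_0\alpha_0^-+i\epsilon/2$. For $m>0$ we have $W_{-m}|0\rangle=\sum_{l=0}^m\gamma_{l-m}\alpha_{-l}^-|0\rangle$, and
\begin{align}
 W_mW_{-m}|0\rangle&=i\epsilon\sum_{l=0}^m\big(\gamma_l\alpha_{-l}^--\gamma_{l-m}\alpha_{m-l}^-\big)|0\rangle=\epsilon^2m\,|0\rangle~,\\
 L_mW_{-m}|0\rangle&=-\sum_{l=0}^m(l+i\epsilon)\big(\gamma_l\alpha_{-l}^--\gamma_{l-m}\alpha_{m-l}^-\big)|0\rangle\nonumber\\
 &=\Big(m\gamma_0\alpha_0^-+\frac{i\epsilon}2m(m+1)-\epsilon^2m\Big)|0\rangle~.
\end{align}
Together with their Hermitian conjugates, these give
\begin{align}
 [W_m,W_n]=\epsilon^2m\,\delta_{m+n,0}~,\qquad
 [L_m,W_n]=-nW_{m+n}+\Big(\frac{i\epsilon}2m^2-\epsilon^2m\Big)\delta_{m+n,0}~.
 \label{anom}
\end{align}
The chain rule gives
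\begin{align}
 [(\phi')_m,W_n]&=-m\,\delta_{m+n,0}~,\qquad[C_m,W_n]=-imn\,(1/\phi')_{m+n}~,\label{chain1}\\
 [L_m,C_n]&=-nC_{m+n}+im^2\delta_{m+n,0}~.\label{chain2}
\end{align}
The second commutator in Eq.~(\ref{chain1}) is symmetric in $m$ and $n$, so $C$ drops out of $[\ha_m^-,\ha_n^-]$. We are left with
\begin{align}
 [\ha_m^-,\ha_n^-]=\Big(\epsilon^2m-2\cdot\frac{\epsilon^2}2m\Big)\delta_{m+n,0}=0~.
\end{align}
In $[L_m,\ha_n^-]$, the $m^2$ term of Eq.~(\ref{anom}) is canceled by Eq.~(\ref{chain2}), and the term linear in $m$ is absorbed by the constant $-\epsilon^2$ in Eq.~(\ref{elec}). This proves Eqs.~(\ref{A})--(\ref{C}) for all three types.

We now prove Eq.~(\ref{D}). The operator $\ha_n$ lowers both $L_0^\parallel$ and $N$ by $n$, so it preserves $\cF_h$. By Eq.~(\ref{B}), the $\ha_{-n}$ generate a Fock space from the level-zero state of $\cF_h$. This has the same dimension as $\cF_h$ at every level, so the two coincide. Their inner products agree because $\ha_n^\dagger=\ha_{-n}$.

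At level zero, Eq.~(\ref{null}) gives $\ha_0^-=\alpha_0^--\half\kappa^2T^2$, and Eq.~(\ref{elec}) gives $\ha_0^-=W_0-\half\epsilon^2$. Both equal $-H$. As $\ha_0^-$ commutes with the $\ha_n$, it equals $-h$ on all of $\cF_h$. Finally, the difference between $L_n^\parallel$ and the free expression in Eq.~(\ref{D}) commutes with every $\ha_m$, by Eq.~(\ref{C}). It is thus a number on $\cF_h$. It vanishes for $n\ne0$ because it changes the level, and for $n=0$ because both operators equal $h$ at level zero.

In short, $\mathcal H$ is isometric, as a Virasoro module, to the state space of a string with free light-cone directions and only the spatial twist $\Omega_\perp$.

\section{Spectrum-generating algebra and the no-ghost theorem}\label{sec:sga}

From now on the transverse index $i=1,\dots,d-2$ includes the direction 1 of the null type, in which we set $\Omega_\perp=0$. In the other transverse directions $\ha_n^i=\alpha_n^i$. We define
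\begin{align}
 A_n^i&=\oint e^{in\phi}\big(e^{-\Omega\phi}P\big)^i=\oint e^{in\phi}\big(e^{-\Omega_\perp\varphi}\hJ\big)^i~,\label{Adef}\\
 K_n&=\oint:\Big(\hJ^--\frac{n^2}2\phi'\log\phi'\Big)e^{in\phi}:~,\label{Kdef}
\end{align}
where the normal ordering refers to the $\ha_n$. For the magnetic type these are the operators of Ref.~\cite{KKS}. For the electric type the usual light-cone vertex operator is replaced by an imaginary power, $e^{in\phi}=e^{in\tau}|\gamma|^{in/\epsilon}$. For example, in a field-free direction with momentum $p^i$,
\begin{align}
 A_{-1}^i|0\rangle=|y|^{-i/\epsilon}\Big(\alpha_{-1}^i-\frac{p^i\,\alpha_{-1}^+}{(1-i\epsilon)\,y}\Big)|0\rangle~.
\end{align}

We claim that these operators commute with all $L_m$ and obey
\begin{align}
 [A_m^i,A_n^j]&=(m\delta^{ij}+i\Omega_\perp^{ij})\,\delta_{m+n,0}~,\nonumber\\
 [A_m,K_n]&=(m+i\Omega_\perp)A_{m+n}~,\label{sga}\\
 [K_m,K_n]&=(m-n)K_{m+n}+2m^3\delta_{m+n,0}~.\nonumber
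\end{align}
By Eqs.~(\ref{A})--(\ref{D}), $K_n$ is exactly Brower's longitudinal operator, built from free oscillators with $p^+=1$ and $x^+=\varphi_0$. The last line and $[L_m,K_n]=0$ are therefore his results \cite{Brower}. The integrand of $A_n$ is periodic and of weight one, so $[L_m,A_n]$ is the integral of a total derivative. The transverse currents commute with $\phi$, and hence
\begin{align}
 [A_m^i,A_n^j]=i\oint\Big(e^{(im-\Omega_\perp)\phi}\,\partial_\tau e^{(in+\Omega_\perp)\phi}\Big)^{ij}
 =(-n+i\Omega_\perp)^{ij}\oint\phi'e^{i(m+n)\phi}~.
\end{align}
The last integral is $\delta_{m+n,0}$, which proves the first line. The second follows from $[\phi,K_n]=-ie^{in\phi}$. We also have $A_n^\dagger=A_{-n}$ and $K_n^\dagger=K_{-n}$.

Let $\mathcal L_n$ be the operators (\ref{vir}) with $\alpha_n$ and $\Omega$ replaced by $A_n$ and $\Omega_\perp$, and put
\begin{align}
 D_n=K_n+\delta_{n,0}-\mathcal L_n~.
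\end{align}
By Eqs.~(\ref{LP}) and (\ref{sga}), $D_n$ commutes with every $A_m$, and hence with $\mathcal L_m$. The operators $K_n+\delta_{n,0}$ and $\mathcal L_n$ form Virasoro algebras of central charges $24$ and $d-2$. Thus the $D_n$ form one of central charge $26-d$.

Let $\mathcal P_0\subset\mathcal H$ consist of the states with $L_0=a$ and no excitation of the nonzero modes; any Landau level is allowed. This space is positive definite, and it is nonzero for every $a$ because $h$ is arbitrary. It is annihilated by $L_n$, $A_n$ and $D_n$ for $n>0$. On it $K_0=-h=L_0^\perp-a$ and $\mathcal L_0=L_0^\perp$, so that
\begin{align}
 D_0=1-a\qquad\text{on }\mathcal P_0~.
\end{align}

We next show that the ordered monomials
\begin{align}
 A_{-n_1}^{i_1}\cdots A_{-n_r}^{i_r}\,D_{-m_1}\cdots D_{-m_t}\,g~,\qquad n_j,m_j>0~,
 \label{basis}
\end{align}
with $g$ running over a basis of $\mathcal P_0$, form a basis of all physical states. They are clearly physical. As in the free theory \cite{Brower,GT}, we use a triangularity argument. Let $s$ be the number of $\ha_{-n}^-$ excitations minus the number of $\ha_{-n}^+$ excitations. For $n\ne0$, $\ha_n^-$ raises $s$ by one and $\ha_n^+$ lowers it by one. Up to terms of lower degree in $s$, we have for $n\neq0$
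\begin{align}
 L_n\simeq-\ha_n^-~,\qquad A_n^i\simeq\big(e^{(in-\Omega_\perp)\varphi_0}\ha_n\big)^i~,\qquad D_n\simeq e^{in\varphi_0}\ha_n^-~.
\end{align}
The exponentials are invertible, and only shift $h$ so as to keep $L_0$ fixed. The components of highest $s$ of the states (\ref{basis}) therefore form a basis of the states with $L_0=a$ and no $\ha_{-n}^+$ excitation. This proves linear independence.

Conversely, the highest component of any physical state has $L_0=a$ and is annihilated by all $\ha_n^-$ with $n>0$. It thus contains no $\ha_{-n}^+$, and can be removed by subtracting states (\ref{basis}) of no higher level. Since $s$ is bounded at bounded level, repeating this step reduces the state to zero.

The physical space is accordingly a tensor product of inner product spaces,
\begin{align}
 \mathcal P_0\otimes{\rm Fock}(A_{-n})\otimes V(26-d,\,1-a)~,
 \label{structure}
\end{align}
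where $V(c,w)$ is the Virasoro Verma module of central charge $c$ and weight $w$, with its standard Hermitian form. The second factor is positive definite, because $n+i\Omega_\perp>0$ for $n\ge1$. The third factor does not depend on the fields at all.

The form on $V(c,w)$ is non-negative for $c\ge1$, $w\ge0$. It takes negative values if $c<0$ or $w<0$, and for $c=0$ it is non-negative only at $w=0$ \cite{Vir}. Since $26-d$ is an integer, we reach the following conclusion.

\emph{In each of the backgrounds (\ref{types}), the charged string is ghost-free if and only if}
\begin{align}
 d=26~,\ a=1\qquad\text{or}\qquad d\le25~,\ a\le1~.
 \label{main}
\end{align}

For $d=26$ and $a=1$, the form on $V(0,0)$ vanishes above level zero. Every state (\ref{basis}) containing a $D_{-m}$ is then null, and the $A_{-n}^i$ generate the whole spectrum. In the convention of Ref.~\cite{KKS}, where the Landau modes are normal ordered and $L_0$ carries no constant, $a=1$ reads
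\begin{align}
 \alpha(0)=1-\half\sum_j\omega_j(1-\omega_j)-\half\epsilon^2~,
\end{align}
with $\epsilon=0$ for the magnetic and null types. Equation~(\ref{old}) is the magnetic case with a single $\omega_j$.

There remains the rotation in odd $d$ which fixes no spatial direction. For $d\le25$ and $a\le1$, add one free direction in its ground state, with momentum $p$ given by $p^2/2=1-a$. This embeds the physical states isometrically into those of a string of magnetic type with $a=1$ in $d+1$ dimensions. If $p^0\ne0$, the sign of $p$ can be chosen so that $p^+\ne0$. Thus Eq.~(\ref{main}) is sufficient in this case too. We do not claim that it is necessary there.

\section{The charged Neveu--Schwarz string}\label{sec:ns}

We add fermions with $\{\psi_r^\mu,\psi_t^\nu\}=\eta^{\mu\nu}\delta_{r+t,0}$, where $r,t\in\mathbb Z+\half$. The operators $G_r=\sum_n\alpha_n\cdot\psi_{r-n}$ obey
\begin{align}
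 \{G_r,\psi_t\}=\alpha_{r+t}~,\qquad[G_r,\alpha_n]=-(n+i\Omega)\psi_{n+r}~.
 \label{susy}
\end{align}
They generate the super-Virasoro algebra of central charge $3d/2$, whose standard form now defines $L_n$. This is known for electric and magnetic blocks \cite{BaPo,KKS2}, and extends to all $\Omega$ because the relations are polynomial in $\Omega$. The construction of $\cF_h$ in Sec.~\ref{sec:quant} changes only by a real constant in $H$ and by the inclusion of fermions in $S$ and $\Sigma$. In particular $S$ is still an integer.

We claim that $\cF_h$ is again isometric to the free Fock space with $p^+=1$, $p^-=-h$ (and $p^1=0$), now as a super-Virasoro module. Keep $\varphi$, $\hJ^+$ and $\hJ^1$ as before, and define
\begin{align}
 \hat\psi^+=\psi^+/\gamma\quad\text{(electric)}~,\qquad
 \hat\psi^+=\psi^+~,\quad\hat\psi^1=\psi^1-\kappa\varphi\psi^+\quad\text{(null)}~.
\end{align}
Equation~(\ref{susy}) gives $[G_r,\varphi]=-ie^{ir\tau}\hat\psi^+$. Using $\psi^+(\tau)^2=0$ and $\hJ^+=1+\varphi'$, we obtain
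\begin{align}
 \{G_r,\hat\psi^\mu\}=e^{ir\tau}\hJ^\mu~,\qquad[G_r,\hJ^\mu]=-i\big(e^{ir\tau}\hat\psi^\mu\big)'\qquad(\mu\ne-)~.
\end{align}
These hatted fields have free brackets among themselves, since they are built from $J^+$, $\varphi$ and $\psi^+$, which all (anti)commute, and from $J^1$ and $\psi^1$. Their brackets with $L_n$ follow from the Jacobi identity. Hence the operators $L_n^\parallel$, $G_r^\parallel$, $\ha_n^\mu$, $\hat\psi_r^\mu$ with $\mu\ne-$ form the same superalgebra as for the free string.

Apply ordered monomials in the negative modes of this algebra to the level-zero state. Their Gram matrix is fixed by the brackets and the zero-mode eigenvalues, so it is the same in $\cF_h$ as in the free Fock space. In the latter the monomials form a basis. Indeed, if $s$ counts fermions as well, then $L_{-n}\simeq-\alpha_{-n}^-$ and $G_{-r}\simeq-\psi_{-r}^-$, so the highest components are the usual oscillator monomials. The Gram matrix is therefore nondegenerate. The monomials are then independent in $\cF_h$, and form a basis by counting. Matching the two bases gives the claimed isometry. It intertwines the generators, because their action on monomials is also fixed by the brackets.

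The Neveu--Schwarz no-ghost theorem \cite{GT,NS} states that, with two free light-cone directions, $p^+\ne0$ and a unitary transverse module of central charge 12, the physical states at $L_0=\half$ have non-negative norm. It now applies to our system. \emph{The charged Neveu--Schwarz string with $d=10$ and $a=\half$ is ghost-free in each of the backgrounds (\ref{types}).}

\section{Concluding remarks}

Equations~(\ref{null}), (\ref{clock}) and (\ref{elec}) turn the oscillators of a string in a null or electric field into free ones. They lead to the SGA (\ref{sga}), the description (\ref{structure}) of all physical states, and the criterion (\ref{main}). Only the monodromy $R_\pi R_0$ enters, so the case of two different end fields raised in Ref.~\cite{KKS} is included. For the planar fields of Sec.~\ref{sec:hall}, the Hall conductivity and its exact range of validity are given by Eq.~(\ref{hall}).

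Our results concern a single string in a fixed background. They do not remove the tachyons, or the instability of an electric field under pair creation \cite{BaPo}. For the null type, as for the free string, we have left out the states with $p^+=0$, which are discussed in Ref.~\cite{BH}. No such restriction is made for the electric type.

We have not treated the Ramond sector. There $S$ is a half-integer, so at one value of $h$ there are wave functions supported at $y=0$, and these need a separate analysis.

\end{document}
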